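\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\uu}{\mathbf u}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\core}{core}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Reversal closed pure morphic words, their palindromes, and conjugacy of a morphism with its mirror image}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study infinite words which are generated by iterating a morphism and whose language is closed under reversal. We prove that every such word contains arbitrarily long palindromes. For primitive morphisms this is a conjecture stated by Pelantov\'a and Starosta, previously known for marked morphisms. For aperiodic uniformly recurrent words we show that both properties are equivalent to a third one: a power of the morphism and its mirror image act on the associated subshift in the same way, up to a fixed shift. We deduce the class $P$ conjecture of Hof, Knill and Simon for dendric words and, in its language version, for uniform morphisms.
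\end{abstract}

\section{Introduction}\label{s:intro}

Sturmian words, the Thue--Morse word and many other classical infinite words are symmetric in two senses. They are \emph{palindromic}, i.e.\ they contain arbitrarily long palindromes, and their language is \emph{closed under reversal}. For uniformly recurrent words the first property implies the second. The converse fails, as shown by Berstel, Boasson, Carton and Fagnot~\cite{BBCF}.

For fixed points of morphisms, interest in palindromes comes from the work of Hof, Knill and Simon~\cite{HKS} on Schr\"odinger operators. They introduced the \emph{class $P$} of morphisms $e\mapsto pq_e$, where $p$ and all $q_e$ are palindromes, and asked whether this class accounts for all palindromic fixed points of primitive morphisms. A power of the morphism is conjugated to a member of class $P$ if the morphism is binary~\cite{Tan} or, more generally, marked~\cite{LP}. The question was also answered for non-degenerate exchanges of three intervals~\cite{MPS}, and, allowing a second morphism, for words of finite defect~\cite{HVZ}. Labb\'e~\cite{Lab} found a ternary morphism for which no power is conjugated to a member of class $P$. One therefore also considers the \emph{language version} of the conjecture, which asks only for a morphism of class $P$ generating the same language~\cite{LP}.

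We are concerned with a more basic question: can a fixed point of a primitive morphism have a language closed under reversal and only finitely many palindromes? Pelantov\'a and Starosta~\cite[Conjecture~15]{PS} conjecture that it cannot. This is known for marked morphisms, where it follows from the conjugacy with class $P$, see~\cite{PS}.

Our starting point is an idea of Dombek, Mas\'akov\'a and V\'avra~\cite{DMV}. They compare the morphism $\varphi$ of a confluent Parry number with the antimorphism $\psi$ having the same images of letters, and explain the equality of the two languages by the conjugacy of $\varphi^2$ and $\psi^2$. Since $\psi^2=\varphi\wt\varphi$, where $\wt\varphi$ is the mirror image of $\varphi$, this amounts to comparing $\varphi$ with $\wt\varphi$. By Labb\'e's example, ordinary conjugacy cannot explain all reversal closed languages. It turns out that it does, once the conjugating word is allowed to vary with the position. In the following statement, $S$ denotes the shift.

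\begin{thm}\label{t:main}
Let $\uu$ be an aperiodic uniformly recurrent word generated by a morphism $\varphi$, for instance an aperiodic fixed point of a primitive morphism. Let $X$ be its two-sided subshift. The following statements are equivalent.
\begin{enumerate}
\item The language of $\uu$ is closed under reversal.
\item There exist $k\geq1$ and $t\in\Z$ such that $\wt\varphi^{\,k}(x)=S^t\varphi^k(x)$ for all $x\in X$.
\item The word $\uu$ is palindromic.
\end{enumerate}
\end{thm}

The periodic case being elementary, this proves the conjecture. In fact, no assumption on the morphism is needed.

\begin{thm}\label{t:all}
Every pure morphic word whose language is closed under reversal is palindromic.
\end{thm}

Theorem~\ref{t:all} does not extend to morphic images of fixed points, even of primitive morphisms. Neither theorem relies on the class $P$ conjecture. On the contrary, condition (2) establishes that conjecture for two further families.

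\begin{thm}\label{t:P}
Let $\varphi$ be a primitive morphism with an aperiodic palindromic fixed point $\uu$.
\begin{enumerate}
\item[(i)] Suppose that the return words to each factor of $\uu$ generate a subgroup of finite index in the free group on the alphabet. (This holds if $\uu$ is dendric.) Then a power of $\varphi$ is conjugated to a morphism of class $P$.
\item[(ii)] If $\varphi$ is uniform, then the language of $\uu$ is generated by a primitive morphism of class $P$.
\end{enumerate}
\end{thm}

Section~\ref{s:prelim} fixes the notation and recalls the recognizability theorem. In Section~\ref{s:conj} we examine condition (2) and verify the easy implications $(2)\Rightarrow(1)$ and $(3)\Rightarrow(1)$. Sections~\ref{s:12} and~\ref{s:23} are devoted to $(1)\Rightarrow(2)$ and $(2)\Rightarrow(3)$. Theorems~\ref{t:all} and~\ref{t:P} are proved in Sections~\ref{s:all} and~\ref{s:P}, and we close with several comments in Section~\ref{s:comments}.

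\section{Preliminaries}\label{s:prelim}

Let $\A$ be a finite alphabet. For $z\in\A^*$ we write $\wt z$ for its reversal, $|z|_v$ for the number of occurrences of $v$ in $z$, and $[z]=(|z|_e)_{e\in\A}$ for its Parikh vector. The incidence matrix $M$ of a morphism $\varphi:\A^*\to\A^*$ is given by $[\varphi(z)]=M[z]$. The \emph{mirror image} of $\varphi$ is the morphism $\wt\varphi$ which maps each letter $e$ to the reversal of $\varphi(e)$. It has the same incidence matrix as $\varphi$, and
\begin{equation}\label{eq:mirror}
\wt\varphi^{\,n}(z)=\wt{\varphi^n(\wt z)}\qquad\text{for all }z\in\A^*,\ n\geq0.
\end{equation}
Morphisms $\sigma,\tau$ are \emph{conjugated} if, possibly after exchanging them, there is a word $w$ with $\sigma(e)w=w\tau(e)$ for all $e\in\A$. A morphism is \emph{uniform} if the images of all letters have the same length.

\subsection{Pure morphic words}

A word $\uu=u_0u_1u_2\cdots$ is \emph{generated} by $\varphi$, and is called \emph{pure morphic}, if $\uu=\lim\varphi^n(a)$, where $\varphi(a)$ begins with the letter $a$ and $|\varphi^n(a)|\to\infty$. The morphism may be erasing. We discard the letters which do not occur in $\uu$. The language of $\uu$, i.e.\ the set of its factors, is denoted by $\LL$, and $\rho(m)$ is the number of factors of length $m$.

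Let $\C$ be the set of letters $c$ such that $a$ occurs in $\varphi^n(c)$ for some $n\geq0$. We call these letters \emph{principal} and put $\B=\A\setminus\C$. Then $\varphi(\B)\subset\B^*$, and the image of a principal letter contains a principal letter. Since $a$ occurs in $\varphi(a)$, there is $j$ such that
\begin{equation}\label{eq:j}
\varphi^{n}(a)\text{ is a factor of }\varphi^{n+j}(c)\qquad\text{for all }c\in\C,\ n\geq0.
\end{equation}
For $z\notin\B^*$, let $\core z$ be the part of $z$ from its first principal letter to its last one. If $\varphi$ is primitive, then $\B=\emptyset$ and $\core z=z$.

\begin{lem}\label{l:basic}
\begin{enumerate}
\item[(a)] If $\LL$ is closed under reversal or $\uu$ is uniformly recurrent, then $|\core\varphi^n(c)|\to\infty$ for all $c\in\C$.
\item[(b)] The word $\uu$ is uniformly recurrent if and only if $\LL\cap\B^*$ is finite.
\item[(c)] If $\uu$ is uniformly recurrent, then $\liminf\rho(m)/m<\infty$.
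\end{enumerate}
\end{lem}

\begin{proof}
(a) By~\eqref{eq:j}, it suffices to see that $a$ occurs in $\uu$ infinitely often. This is clear if $\uu$ is uniformly recurrent. If $\LL$ is closed under reversal, the reversals of prefixes are arbitrarily long factors ending in $a$.

(b) If $\uu$ is uniformly recurrent, then $a$ occurs with bounded gaps. Conversely, if principal letters occur with bounded gaps, then by~\eqref{eq:j} so does each prefix $\varphi^n(a)$ in $\uu=\varphi^{n+j}(\uu)$.

(c) Let $\beta$ be the maximal length of a word in $\LL\cap\B^*$, and let $m=|\varphi^n(a)|$. Any $\beta+1$ consecutive letters of $\uu$ include a principal one. By~\eqref{eq:j}, every factor of length $m$ therefore occurs in $\varphi^{n+j}(y)$ for some $y\in\LL$ of length $\beta+2$. All such $y$ occur in $\varphi^i(a)$ for a fixed $i$. Hence $\rho(m)\leq|\varphi^{n+j+i}(a)|\leq K^{i+j}m$, where $K=\max_e|\varphi(e)|$.
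\end{proof}

\subsection{The subshift and recognizability}

Suppose that $\uu$ is aperiodic and uniformly recurrent. We keep the notation $\beta$ from the last proof. The subshift $X$ consists of all $x=\cdots x_{-2}x_{-1}|x_0x_1\cdots\in\A^\Z$ whose factors belong to $\LL$. We put $(Sx)_i=x_{i+1}$ and $x_{[i,j)}=x_i\cdots x_{j-1}$. Every word of $\LL$ occurs in every $x\in X$, and every forward orbit is dense. The left half $\cdots x_{-2}x_{-1}$ of a point of $X$ is never periodic.

If $\sigma$ is a power of $\varphi$ or $\wt\varphi$, we put $\sigma(x)=\cdots\sigma(x_{-1})|\sigma(x_0)\sigma(x_1)\cdots$. Since principal letters occur with bounded gaps, this is a continuous map $X\to\A^\Z$. It satisfies
\begin{equation}\label{eq:shift}
\sigma(S^mx)=S^{|\sigma(x_{[0,m)})|}\sigma(x)\qquad\text{for }m\geq0.
\end{equation}
Clearly $\varphi(X)\subset X$. We need the following theorem. It is due to Moss\'e~\cite{Mos} for primitive morphisms, and was extended to non-erasing morphisms in~\cite{BSTY} and to all morphisms in~\cite{BPR}.

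\begin{thm}[\cite{BPR}]\label{t:rec}
Let $\sigma:\A^*\to\A^*$ be a morphism, and let $X(\sigma)$ be the set of $x\in\A^\Z$ such that each factor of $x$ occurs in some $\sigma^n(e)$, $e\in\A$. For a non-periodic $y\in X(\sigma)$, there is at most one pair $(x,i)$ with $x\in X(\sigma)$, $0\leq i<|\sigma(x_0)|$ and $y=S^i\sigma(x)$.
\end{thm}

In our setting $X(\varphi)=X$. If $\LL$ is closed under reversal, then also $X(\wt\varphi)=X$ by~\eqref{eq:mirror}.

\section{Conjugacy on the subshift}\label{s:conj}

Throughout Sections~\ref{s:conj} and~\ref{s:12}, the word $\uu$ is as in Theorem~\ref{t:main}.

\begin{de}
Morphisms $\sigma$ and $\tau$ are \emph{conjugated on $X$} if there is $t\in\Z$ such that $\tau(x)=S^t\sigma(x)$ for all $x\in X$.
\end{de}

Thus condition (2) says that $\varphi^k$ and $\wt\varphi^{\,k}$ are conjugated on $X$. Ordinary conjugacy by a word $w$ gives conjugacy on $X$ with $t=\pm|w|$.

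\begin{prop}\label{p:easy}
Each of the conditions (2) and (3) of Theorem~\ref{t:main} implies (1).
\end{prop}

\begin{proof}
If (2) holds, then $\wt\varphi^{\,k}$ maps $X$ into $X$, and hence $\LL$ into $\LL$. So $\LL$ contains the words $\wt\varphi^{\,kn}(a)$, which are the reversals of arbitrarily long prefixes of $\uu$. If (3) holds, then by uniform recurrence every factor occurs in a palindromic factor, and so does its reversal.
\end{proof}

Assume (2). Let $\sigma$ be one of the morphisms $\varphi^k$, $\wt\varphi^{\,k}$, chosen so that
\begin{equation}\label{eq:t1}
\wt\sigma(x)=S^{t_1}\sigma(x)\quad\text{for all }x\in X,\qquad\text{with }t_1\geq0,
\end{equation}
and let $M$ be its incidence matrix. By Proposition~\ref{p:easy} and~\eqref{eq:mirror}, either choice has the following properties. We have $\sigma(\LL)\subset\LL$ and $\sigma(\B)\subset\B^*$. For each $n$, every word of $\LL$ is a factor of some $\sigma^n(y)$ with $y\in\LL$. Finally, $|\core\sigma^n(c)|\to\infty$ for $c\in\C$.

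\begin{lem}\label{l:w}
For every $n\geq1$ there is $t_n\geq0$ such that $\wt\sigma^{\,n}(x)=S^{t_n}\sigma^n(x)$ on $X$. The words
\begin{equation}\label{eq:wdef}
w_n(x)=\sigma^n(x)_{[0,t_n)}=\wt\sigma^{\,n}(x)_{[-t_n,0)}
\end{equation}
satisfy
\begin{equation}\label{eq:conj}
\sigma^n(y)\,w_n(S^mx)=w_n(x)\,\wt\sigma^{\,n}(y)\qquad\text{for }y=x_{[0,m)},\ m\geq0.
\end{equation}
The Parikh vector $\mathbf w_n=[w_n(x)]$ does not depend on $x$, and $\mathbf w_{n+1}=M\mathbf w_n+\mathbf w_1$.
\end{lem}

\begin{proof}
Suppose that $t_n$ exists, as it does for $n=1$. Both sides of~\eqref{eq:conj} are the factor of $\sigma^n(x)$ of length $|\sigma^n(y)|+t_n$ starting at position $0$. Since $[\sigma^n(y)]=[\wt\sigma^{\,n}(y)]$, the locally constant function $[w_n(x)]$ is invariant under $S$, and hence constant.

Put $x'=\wt\sigma^{\,n}(x)=S^{t_n}\sigma^n(x)$, which is a point of $X$. By~\eqref{eq:t1} and~\eqref{eq:shift},
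\[
\wt\sigma^{\,n+1}(x)=S^{t_1}\sigma(x')=S^{t_1+|\sigma(w_n(x))|}\,\sigma^{n+1}(x).
\]
The exponent does not depend on $x$, so it serves as $t_{n+1}$. Moreover, $w_{n+1}(x)=\sigma(w_n(x))\,w_1(x')$, which gives the recurrence.
\end{proof}

Relation~\eqref{eq:conj} is the usual conjugacy relation, except that only the Parikh vector of the conjugating word is fixed.

\begin{ex}
The morphism of a confluent Parry number is $\varphi(i)=0^m(i+1)$ for $i\leq d-2$ and $\varphi(d-1)=0^n$. It satisfies $\varphi(i)0^m=0^m\wt\varphi(i)$, so the conjugating word is constant. Applying $\varphi$, we recover the identity $\varphi^2(i)(0^m1)^m=(0^m1)^m\psi^2(i)$ of~\cite{DMV}.
\end{ex}

\begin{ex}
Labb\'e's morphism~\cite{Lab} is $\varphi:a\mapsto ac$, $b\mapsto acab$, $c\mapsto ab$. In its fixed point, the letter $a$ alternates with letters from $\{b,c\}$. We have
\[
\wt\varphi(a)\,bac=cab\,\varphi(a),\qquad \wt\varphi(b)\,cab=bac\,\varphi(b),\qquad \wt\varphi(c)\,cab=bac\,\varphi(c).
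\]
Hence~\eqref{eq:t1} holds with $\sigma=\wt\varphi$ and $t_1=3$. The word $w_1(x)$ alternates between $cab$ and $bac$.
\end{ex}

\section{Proof $\boldsymbol{(1)\Rightarrow(2)}$ of Theorem~\ref{t:main}}\label{s:12}

We look for one orbit on which powers of $\varphi$ and $\wt\varphi$ agree, and we find it among the asymptotic orbits. Their use as rigid markers is well known, see~\cite{BD,DDMP}. So is the next lemma, whose short proof we include.

Let $\mathcal O$ be the set of orbits in $X$ which contain a point sharing its left half with another point of $X$.

\begin{lem}\label{l:O}
The set $\mathcal O$ is finite and non-empty.
\end{lem}

\begin{proof}
Let $\mathcal R$ be the set of left halves of points of $X$ which can be followed in $X$ by at least two different letters. An orbit belongs to $\mathcal O$ if and only if it contains a point whose left half is in $\mathcal R$. As $\uu$ is aperiodic, for every length there is a factor with two extensions to the right. By compactness, $\mathcal R\neq\emptyset$.

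If $\mathcal R$ has at least $N$ elements, then $\rho(m+1)-\rho(m)\geq N$ for all large $m$. Hence $\mathcal R$ is finite by Lemma~\ref{l:basic}(c).

Fix $\mathbf r\in\mathcal R$. Its continuations in $X$ form a tree, which branches at a finite word $v$ exactly when $\mathbf rv\in\mathcal R$. Since $\mathbf r$ is not periodic, different words $v$ give different left-infinite words $\mathbf rv$. So the tree has finitely many branchings, and only finitely many points of $X$ have the left half $\mathbf r$.
\end{proof}

\begin{prop}
If $\LL$ is closed under reversal, then $\varphi^k$ and $\wt\varphi^{\,k}$ are conjugated on $X$ for some $k\geq1$.
\end{prop}

\begin{proof}
Let $\sigma\in\{\varphi,\wt\varphi\}$. Then $X(\sigma)=X$ and $\sigma(X)\subset X$. By~\eqref{eq:shift}, the morphism $\sigma$ induces a map on the set of orbits. This map is injective. Indeed, any point of the orbit of $\sigma(x)$ can be written as $S^i\sigma(x')$ with $x'$ in the orbit of $x$ and $0\leq i<|\sigma(x'_0)|$. By Theorem~\ref{t:rec}, the point determines $x'$.

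Let $x\neq x'$ have the same left half. Then $\sigma(x)$ and $\sigma(x')$ have the same left half too. If they were equal, then $x'$ would be a shift of $x$ by injectivity, and the left half of $x$ would be periodic. Thus $\sigma$ maps $\mathcal O$ into itself, and by Lemma~\ref{l:O} it permutes $\mathcal O$.

Choose $k\geq1$ such that both $\varphi^k$ and $\wt\varphi^{\,k}$ fix every orbit in $\mathcal O$, and take a point $x$ of such an orbit. Then $\wt\varphi^{\,k}(x)=S^t\varphi^k(x)$ for some $t\in\Z$. The words $\varphi^k(y)$ and $\wt\varphi^{\,k}(y)$ always have the same length. By~\eqref{eq:shift}, the identity therefore holds with the same $t$ at all the points $S^mx$, $m\geq0$. These points are dense, so by continuity it holds on $X$.
\end{proof}

\section{Proof $\boldsymbol{(2)\Rightarrow(3)}$ of Theorem~\ref{t:main}}\label{s:23}

We begin with a criterion for the existence of palindromes which involves no morphism. The proof combines a parity argument with the maximum principle familiar from the Gottschalk--Hedlund theorem~\cite{GH}. The action of reversal on factors of two consecutive lengths was used to bound the number of palindromes from above in~\cite{BMP}.

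\begin{prop}\label{p:criterion}
Let $\uu$ be any infinite word whose language $\LL$ is closed under reversal. Suppose that for each non-empty $v\in\LL$ the difference $|z|_v-|z|_{\wt v}$ is bounded on $z\in\LL$. Then $\uu$ is palindromic.
\end{prop}

\begin{proof}
Assume that for some $N\geq1$ there is no palindrome of length $N$ or $N+1$ in $\LL$. Then we can choose $s(p)\in\{0,1\}$ for the factors $p$ of length $N$, and $\eta(v)\in\{-1,1\}$ for the factors $v$ of length $N+1$, so that
\[
s(\wt p)\neq s(p),\qquad \eta(\wt v)=-\eta(v).
\]
Let $v$ be a factor of length $N+1$, with prefix $p$ and suffix $p'$ of length $N$. Put $F(v)=\eta(v)$ if $s(p)\neq s(p')$, and $F(v)=0$ otherwise. Then $F(\wt v)=-F(v)$. The function
\[
W(z)=\sum_vF(v)\,|z|_v=\frac12\sum_vF(v)\big(|z|_v-|z|_{\wt v}\big)
\]
is therefore bounded on $\LL$, and it satisfies $W(\wt z)=-W(z)$.

Put $p_i=u_i\cdots u_{i+N-1}$ and $h_i=W(u_0\cdots u_{i+N-1})$. The sequence $(h_i)$ is a bounded sequence of integers, and
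\[
h_{i+1}-h_i=F(u_i\cdots u_{i+N})\equiv s(p_{i+1})-s(p_i)\pmod2.
\]
Consequently,
\begin{equation}\label{eq:parity}
h_i=h_j\quad\Longrightarrow\quad s(p_i)=s(p_j).
\end{equation}

Choose $i\leq j$ such that $\{h_i,h_j\}=\{\min h,\max h\}$, and let $z=u_i\cdots u_{j+N-1}$. Then $W(z)=h_j-h_i$. The reversal of $z$ also occurs in $\uu$, say $\wt z=u_{i'}\cdots u_{j'+N-1}$, and
\[
h_{j'}-h_{i'}=W(\wt z)=h_i-h_j.
\]
The modulus of this difference is $\max h-\min h$, which forces $h_{i'}=h_j$. But $p_{i'}$ is the reversal of $p_j$, so $s(p_{i'})\neq s(p_j)$. This contradicts~\eqref{eq:parity}.
\end{proof}

For the rest of this section we assume (2) and use the notation of Lemma~\ref{l:w}. There are two cases, according to whether the conjugating word contains a principal letter. For primitive morphisms, they are the cases $t_1=0$ and $t_1>0$.

\begin{lem}\label{l:zero}
If $w_1(x)\in\B^*$ for all $x\in X$, then $\core\sigma^n(c)$ is a palindrome for all $c\in\C$ and $n\geq1$.
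\end{lem}

\begin{proof}
Since $\sigma(\B)\subset\B^*$, the recurrence in Lemma~\ref{l:w} gives $w_n(x)\in\B^*$ for all $n$ and $x$. Taking cores in~\eqref{eq:conj} with $y=c$, we see that $\sigma^n(c)$ and its reversal have the same core.
\end{proof}

In the other case, we show that the Parikh vector of a factor determines the number of occurrences of any given word in it, up to a bounded error. The mechanism is known from the computation of the cohomology of proper and border forcing substitutions~\cite{AP,DHS}. Here the forcing comes from~\eqref{eq:wdef}.

\begin{lem}\label{l:count}
Suppose that the words $w_1(x)$ contain a principal letter. Then for each non-empty $v\in\LL$ there is a linear form $\lambda$ such that $|z|_v-\lambda[z]$ is bounded on $z\in\LL$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:w}, we have $t_n\geq|\sigma^{n-1}(c)|$ for some $c\in\C$, so $t_n\to\infty$. Choose $n$ with $t_n\geq\beta+|v|$. Then choose $m\geq0$ such that $|\sigma^{n+m}(c)|\geq t_n$ for all $c\in\C$, and put $\tau=\sigma^{n+m}$. For $c\in\C$, let $r_c$ be the suffix of length $t_n$ of the word $\wt\sigma^{\,n}(\sigma^m(c))$.

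Let $x\in X$ with $x_{-1}=c\in\C$. The left half of $x'=\sigma^m(x)$ ends in $\sigma^m(c)$. So by~\eqref{eq:wdef},
\[
\tau(x)_{[0,t_n)}=\sigma^n(x')_{[0,t_n)}=\wt\sigma^{\,n}(x')_{[-t_n,0)}=r_c.
\]
In other words, in the image under $\tau$ of any point of $X$, every block $\tau(c)$ with $c\in\C$ is followed by $r_c$.

Cut this image immediately before the first principal letter of each block $\tau(c)$, $c\in\C$. The blocks $\tau(b)$ with $b\in\B$ contain no principal letter. Hence the piece which starts in $\tau(c)$ ends just before the first principal letter of $r_c$. At most $\beta$ letters of $r_c$ precede that letter. Thus the piece and the $|v|$ letters following it can be read from $\tau(c)r_c$. In particular, the number of occurrences of $v$ starting in the piece is a number $\kappa_c$ which depends only on $c$. With the linear form $\kappa[y]=\sum_{c\in\C}\kappa_c|y|_c$, we obtain
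\begin{equation}\label{eq:kappa}
|\tau(y)|_v=\kappa[y]+O(1)\qquad\text{for }y\in\LL.
\end{equation}

Let $d=\#\A$ and $\ell=n+m+d$. Since $M$ is a $d\times d$ matrix, $\ker M^{\ell}=\ker M^d$. The form $\kappa M^d$ vanishes on this kernel, so $\kappa M^d=\lambda M^{\ell}$ for some linear form $\lambda$. Applying~\eqref{eq:kappa} to $\sigma^d(y)$, we get
\[
|\sigma^{\ell}(y)|_v=\kappa M^d[y]+O(1)=\lambda[\sigma^{\ell}(y)]+O(1)\qquad\text{for }y\in\LL.
\]
Every $z\in\LL$ becomes a word $\sigma^\ell(y)$ with $y\in\LL$, possibly empty, after deleting a prefix and a suffix of bounded length. The statement follows.
\end{proof}

\begin{prop}
Condition (2) of Theorem~\ref{t:main} implies that $\uu$ is palindromic.
\end{prop}

\begin{proof}
The Parikh vector of $w_1(x)$ is constant, so one of Lemmas~\ref{l:zero} and~\ref{l:count} applies. In the first case, the words $\core\sigma^n(c)$ are arbitrarily long palindromes in $\LL$. In the second case, recall that $\LL$ is closed under reversal by Proposition~\ref{p:easy}. For $z\in\LL$ we thus have
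\[
|z|_v-|z|_{\wt v}=|z|_v-|\wt z|_v=\lambda[z]-\lambda[\wt z]+O(1)=O(1),
\]
because $[z]=[\wt z]$. We conclude by Proposition~\ref{p:criterion}.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Proof of Theorem~\ref{t:all}}\label{s:all}

Let $\uu$ be pure morphic, with $\LL$ closed under reversal. If $\uu$ is uniformly recurrent and aperiodic, Theorem~\ref{t:main} applies. If it is uniformly recurrent and eventually periodic, then $\uu=z^\omega$ for some word $z$. As $\wt z$ occurs in $zz$, we have $z=pq$ and $\wt z=qp$ for some words $p,q$. These are palindromes, and so are the factors $(pq)^np$.

By Lemma~\ref{l:basic}(a) and (b), the remaining case is settled by the following statement.

\begin{prop}
Let $\LL$ be closed under reversal and let $\LL\cap\B^*$ be infinite. Then for infinitely many $n$ there is $c\in\C$ such that $\core\varphi^n(c)$ is a palindrome.
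\end{prop}

\begin{proof}
For $e\in\C$, let $f(e)$ and $g(e)$ be the first and the last principal letter of $\varphi(e)$. Since $\varphi(\B)\subset\B^*$, the first and the last principal letter of $\varphi^n(e)$ are $f^n(e)$ and $g^n(e)$. The set $\C$ is finite, so there are infinitely many $n$ with $f^{2n}=f^n$ and $g^{2n}=g^n$. Fix such an $n$ and put $L=\max_{e\in\A}|\varphi^{2n}(e)|$.

The word $\uu$ contains a factor from $\B^L$, and it contains infinitely many principal letters. Hence it has a factor $ycz$ with $y\in\B^L$, $c\in\C$ and $|z|=L$. Consider an occurrence of this factor in $\uu=\varphi^{2n}(u_0)\varphi^{2n}(u_1)\cdots$. The displayed letter $c$ lies in a block $\varphi^{2n}(e)$ with $e\in\C$. By the choice of $L$, it is the first principal letter of that block. Thus $c=f^{2n}(e)=f^n(e)$, and $cz$ begins with $\core\varphi^{2n}(e)$. This core in turn begins with $\core\varphi^n(f^n(e))=\core\varphi^n(c)$.

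The reversal $\wt z\,c\,\wt y$ occurs in $\uu$ as well. The same argument with $g$ in place of $f$ shows that $\wt z\,c$ ends with $\core\varphi^n(c)$. So both $\core\varphi^n(c)$ and its reversal are prefixes of $cz$, and they are equal.
\end{proof}

\section{Proof of Theorem~\ref{t:P}}\label{s:P}

By Theorem~\ref{t:main}, condition (2) holds. Let $\sigma$ and $t=t_1\geq0$ be as in~\eqref{eq:t1}. The morphism $\sigma$ is primitive and generates the language $\LL$.

Recall that a non-empty word $r$ is a \emph{return word} to $v$ if $rv\in\LL$ and $v$ occurs in $rv$ exactly twice, as a prefix and as a suffix. The word $\uu$ is \emph{dendric} if for every factor $v$, including the empty one, the following bipartite graph is a tree: its vertices are the left and the right one-letter extensions of $v$, and its edges are the pairs $(e,e')$ with $eve'\in\LL$. Sturmian words, Arnoux--Rauzy words and codings of regular exchanges of any number of intervals are dendric. In a uniformly recurrent dendric word, the return words to any factor form a basis of the free group on $\A$, see~\cite{Tree}.

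\begin{proof}[Proof of (i)]
Take a non-empty $v\in\LL$ with $|v|\geq t$, and let $w$ be the prefix of length $t$ of $\sigma(v)$. Then $w_1(x)=w$ whenever the right half of $x$ begins with $v$. By~\eqref{eq:conj}, we get $\sigma(r)w=w\wt\sigma(r)$ for every return word $r$ to $v$. Thus the endomorphisms $\sigma$ and $w\wt\sigma(\cdot)w^{-1}$ of the free group agree on a subgroup of finite index. This subgroup contains a positive power of each letter, and roots in a free group are unique. Hence
\begin{equation}\label{eq:ordinary}
\sigma(e)\,w=w\,\wt\sigma(e)\qquad\text{for all }e\in\A.
\end{equation}

The passage from~\eqref{eq:ordinary} to class $P$ is standard, cf.~\cite{LP}. For large $n$, the equality $\sigma(e)^nw=w\wt\sigma(e)^n$ shows that both $w$ and $\wt w$ are prefixes of $\sigma(e)^n$. So $w$ is a palindrome, say $w=zp\wt z$ with $|p|\leq1$. By~\eqref{eq:ordinary}, each $\sigma(e)w$ is a palindrome too.

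Both $z$ and $\sigma(e)z$ are prefixes of $\sigma(e)w$, so we can define a morphism $\chi$ by $\sigma(e)z=z\chi(e)$. Then $\sigma(e)w=z\,\chi(e)p\,\wt z$, so $\chi(e)p$ is a palindrome. Since $\chi(e)$ is non-empty and $|p|\leq1$, we have $\chi(e)=pq_e$ with a palindrome $q_e$. Finally,~\eqref{eq:ordinary} gives $\chi(e)\,p\wt z=p\wt z\,\wt\sigma(e)$. Thus $\chi$ is conjugated both to $\sigma$ and to $\wt\sigma$, and one of these is $\varphi^k$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $L$ be the common length of the words $\sigma(e)$. Write $t=jL+r$ with $0\leq r<L$, and $\sigma(e)=P_eQ_e$ with $|P_e|=r$. Comparing the block $\wt\sigma(x_i)$ with the corresponding factor of $\sigma(x)$ in~\eqref{eq:t1}, we find
\[
Q_{x_{i+j}}=\wt{Q_{x_i}},\qquad P_{x_{i+j+1}}=\wt{P_{x_i}}\qquad\text{for all }i\in\Z.
\]
If $j\geq1$, then $\sigma(x)$ has the period $2j(j+1)L$, which is impossible. Hence $j=0$. So all $Q_e$ are palindromes, and the words $P_{x_i}$ alternate between a word $P$ and its reversal. If $P=\wt P$, then $\sigma$ itself is of class $P$.

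Otherwise $|P|\geq2$, and we write $P=bz$ with a letter $b$ and a non-empty word $z$. Put
\[
\chi(e)=\begin{cases}z\,Q_e\,\wt z&\text{if }P_e=P,\\ b\,Q_e\,b&\text{if }P_e=\wt P.\end{cases}
\]
The images of letters are palindromes of length at least $3$, so $\chi$ is of class $P$. For $x\in X$ we have
\[
\sigma(x)=\cdots b\,z\,Q_{x_i}\,\wt z\,b\,Q_{x_{i+1}}\,b\,z\cdots,
\]
so $\chi(x)$ is a shift of $\sigma(x)$. Therefore the words $\chi^n(e)$ belong to $\LL$, and their lengths tend to infinity. By uniform recurrence, they eventually contain any given word of $\LL$. Thus $\chi$ is primitive and generates $\LL$.
\end{proof}

\section{Comments and examples}\label{s:comments}

\begin{description}

\item[Morphic images.]
Following the construction in~\cite{BBCF}, put $z_0=01$ and $z_{n+1}=z_n\,23\,\wt{z_n}$. The language of $\lim z_n$ is closed under reversal. Blocks from $\{01,10\}$ alternate with blocks from $\{23,32\}$, so there is no palindrome of length $2$ or $3$, and hence none longer.

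The replacement $01\to012310$, $10\to013210$ of the blocks of the first kind commutes with reversal, and so it transforms $z_n$ into $z_{n+1}$. Hence $\lim z_n$ is the image of a fixed point of the primitive morphism
\[
\mathsf p\mapsto\mathsf{pq},\quad\mathsf q\mapsto\mathsf{rq},\quad\mathsf r\mapsto\mathsf{ps},\quad\mathsf s\mapsto\mathsf{rs}
\]
under $\mathsf p\mapsto0123$, $\mathsf q\mapsto1023$, $\mathsf r\mapsto0132$, $\mathsf s\mapsto1032$. So the word ``pure'' cannot be omitted from Theorem~\ref{t:all}. That theorem also shows that no pure morphic word has the same language as $\lim z_n$.

\item[Balanced words.]
An infinite word is balanced on factors if for every $v$ the difference $|z|_v-|z'|_v$ is bounded over all pairs of factors $z,z'$ of equal length. Taking $z'=\wt z$ in Proposition~\ref{p:criterion}, we see that such a word is palindromic as soon as its language is closed under reversal. No morphism is needed here.

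\item[Schr\"odinger operators.]
Hof, Knill and Simon~\cite{HKS} consider discrete Schr\"odinger operators whose potential is an injective real coding of a point of a minimal, uniquely ergodic, aperiodic and palindromic subshift. They prove that the spectrum is purely singular continuous for uncountably many points of the subshift. By Theorem~\ref{t:main}, their result applies to every aperiodic subshift of a primitive morphism which is invariant under reflection.

\item[The class $P$ conjecture.]
Theorem~\ref{t:P} concerns only the two families named in it, and we make no claim about the conjecture for other morphisms. In general, Theorem~\ref{t:main} provides relation~\eqref{eq:conj} instead. By the second part of the proof of Theorem~\ref{t:P}(i), a power of a primitive $\varphi$ is conjugated to a member of class $P$ whenever the word $w_1(x)$ does not depend on $x$.

\end{description}

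\begin{thebibliography}{99}

\bibitem{AP} J.~E. Anderson, I.~F. Putnam, \emph{Topological invariants for substitution tilings and their associated $C^*$-algebras}, Ergodic Theory Dynam. Systems 18 (1998), 509--537.

\bibitem{BMP} P. Bal\'a\v zi, Z. Mas\'akov\'a, E. Pelantov\'a, \emph{Factor versus palindromic complexity of uniformly recurrent infinite words}, Theoret. Comput. Sci. 380 (2007), 266--275.

\bibitem{BD} M. Barge, B. Diamond, \emph{A complete invariant for the topology of one-dimensional substitution tiling spaces}, Ergodic Theory Dynam. Systems 21 (2001), 1333--1358.

\bibitem{BPR} M.-P. B\'eal, D. Perrin, A. Restivo, \emph{Recognizability of morphisms}, Ergodic Theory Dynam. Systems 43 (2023), 3578--3602.

\bibitem{BBCF} J. Berstel, L. Boasson, O. Carton, I. Fagnot, \emph{Infinite words without palindrome}, arXiv:0903.2382.

\bibitem{Tree} V. Berth\'e, C. De Felice, F. Dolce, J. Leroy, D. Perrin, C. Reutenauer, G. Rindone, \emph{Acyclic, connected and tree sets}, Monatsh. Math. 176 (2015), 521--550.

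\bibitem{BSTY} V. Berth\'e, W. Steiner, J.~M. Thuswaldner, R. Yassawi, \emph{Recognizability for sequences of morphisms}, Ergodic Theory Dynam. Systems 39 (2019), 2896--2931.

\bibitem{DMV} D. Dombek, Z. Mas\'akov\'a, T. V\'avra, \emph{Confluent Parry numbers, their spectra, and integers in positive- and negative-base number systems}, arXiv preprint, 2014.

\bibitem{DDMP} S. Donoso, F. Durand, A. Maass, S. Petite, \emph{On automorphism groups of low complexity subshifts}, Ergodic Theory Dynam. Systems 36 (2016), 64--95.

\bibitem{DHS} F. Durand, B. Host, C. Skau, \emph{Substitutional dynamical systems, Bratteli diagrams and dimension groups}, Ergodic Theory Dynam. Systems 19 (1999), 953--993.

\bibitem{GH} W.~H. Gottschalk, G.~A. Hedlund, \emph{Topological Dynamics}, Amer. Math. Soc., 1955.

\bibitem{HVZ} T. Harju, J. Vesti, L.~Q. Zamboni, \emph{On a question of Hof, Knill and Simon on palindromic substitutive systems}, Monatsh. Math. 179 (2016), 379--388.

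\bibitem{HKS} A. Hof, O. Knill, B. Simon, \emph{Singular continuous spectrum for palindromic Schr\"odinger operators}, Comm. Math. Phys. 174 (1995), 149--159.

\bibitem{Lab} S. Labb\'e, \emph{A counterexample to a question of Hof, Knill and Simon}, Electron. J. Combin. 21 (2014), \#P3.11.

\bibitem{LP} S. Labb\'e, E. Pelantov\'a, \emph{Palindromic sequences generated from marked morphisms}, European J. Combin. 51 (2016), 200--214.

\bibitem{MPS} Z. Mas\'akov\'a, E. Pelantov\'a, \v S. Starosta, \emph{Exchange of three intervals: itineraries, substitutions and palindromicity}, arXiv:1503.03376.

\bibitem{Mos} B. Moss\'e, \emph{Reconnaissabilit\'e des substitutions et complexit\'e des suites automatiques}, Bull. Soc. Math. France 124 (1996), 329--346.

\bibitem{PS} E. Pelantov\'a, \v S. Starosta, \emph{On words with the zero palindromic defect}, arXiv:1708.06911.

\bibitem{Tan} B. Tan, \emph{Mirror substitutions and palindromic sequences}, Theoret. Comput. Sci. 389 (2007), 118--124.

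\end{thebibliography}

\end{document}
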